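\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[2]{\renewcommand{\repname}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\LCH}{LCH_*}
\newcommand{\ms}{\mathrm{SS}^\infty}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
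\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[A splitting of the Chekanov--Eliashberg spectrum]{A multiplicative splitting of the Chekanov--Eliashberg spectrum from Morse complex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chekanov--Eliashberg DGA of a Legendrian link $\Lambda\subset\R^3$ lifts to a ring spectrum $\A(\Lambda)$, whose modules include the sheaves of spectra that classify the generating families of $\Lambda$. We prove that $\A(\Lambda)$ is always a wedge of spheres and that its Hurewicz map has a multiplicative section. Thus $\pi_*\A(\Lambda)$ is, as a ring, Legendrian contact homology tensored with the stable homotopy groups of spheres. When contact homology has Hochschild dimension at most two, we show that it determines $\A(\Lambda)$ together with all higher coherences. The proof extends Morse complex sequences to spectra and shows that the universal one can be written with integer matrices.
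\end{abstract}

\maketitle

\section{Introduction}

In this article we compute the homotopy ring of the ring spectrum, $\A(\Lambda)$, that refines the Chekanov--Eliashberg DGA \cite{Ch} of a Legendrian link, $\Lambda$, in standard contact $\R^3$. The question behind the computation is how much more the generating families of $\Lambda$ can know than the DGA does.

At the level of chain complexes the two theories are known to match. Fuchs and Rutherford \cite{FR} identified generating family homology with linearized contact homology. Henry and Rutherford \cite{HR} built an entire DGA from a Morse complex sequence (MCS), which is Pushkar's combinatorial model for a generating family. They showed that an MCS in standard form recovers the Chekanov--Eliashberg DGA twisted by an augmentation.

A generating family carries more than its Morse complexes, however. The stable homotopy types of its sublevel sets form a sheaf of spectra on the $xz$-plane. By a theorem of Courte and Shende \cite{CoS}, this sheaf is a complete invariant of a generating family for a knot. All such sheaves are modules over one ring spectrum, $\A(\Lambda)$, whose integral homology, $\LCH(\Lambda)$, is the fully noncommutative Legendrian contact homology of $\Lambda$; see Section~\ref{sec:back}. The spectrum $\A(\Lambda)$ need not be bounded below, so there is no formal reason for its homology to detect even whether it is zero.

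Write $\Sph$ for the sphere spectrum. Our main result has no hypotheses on the link or on the degrees of its Reeb chords.

\begin{restated}{Theorem}{thm:main}
For every Legendrian link $\Lambda\subset\R^3$, the spectrum $\A(\Lambda)$ is a wedge of spheres. The Hurewicz map has a section $s:\LCH(\Lambda)\to\pi_*\A(\Lambda)$ that is a homomorphism of graded rings, and $s$ induces a ring isomorphism
\[
\LCH(\Lambda)\otimes\pi_*\Sph\;\cong\;\pi_*\A(\Lambda).
\]
\end{restated}

In particular, contact homology carries no nontrivial Steenrod operations, and the graded ring $\LCH(\Lambda)$ determines $\A(\Lambda)$ as a ring in the stable homotopy category. If contact homology vanishes over a single field, then $\Lambda$ admits no nonzero compactly supported sheaf of spectra of any rank. Under a homological hypothesis the higher coherences are determined as well.

\begin{restated}{Theorem}{thm:coherent}
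Suppose that $\LCH(\Lambda)$ has Hochschild dimension at most $2$.
\begin{enumerate}
\item If $\LCH(\Lambda')\cong\LCH(\Lambda)$ as graded rings, then $\A(\Lambda')\simeq\A(\Lambda)$ as $E_1$-rings.
\item If $\Lambda$ is a knot, then equivalence classes of tame generating families for $\Lambda$ map onto the set of graded ring homomorphisms $\LCH(\Lambda)\to\pi_*\Sph$. In Hochschild dimension at most $1$ this map is a bijection.
\end{enumerate}
\end{restated}

We do not prove that the DGA determines the $E_1$-structure for every link, and that question remains open here.

The geometric input to Theorem~\ref{thm:main} is that a rigid sheaf on the plane has stalks that are wedges of spheres (Theorem~\ref{thm:rigid}). For generating families this gives the following.

\begin{restated}{Corollary}{cor:unknot}
Let $\Lambda$ be a knot whose contact homology over some field is one-dimensional. Then $\A(\Lambda)\simeq\Sph$. If $f$ is a linear at infinity generating family for $\Lambda$, then for generic $x$ and regular values $a<b$ of $f_x$ the quotient $\{f_x\le b\}/\{f_x\le a\}$ is stably a wedge of spheres.
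\end{restated}

Stable homotopy refinements of Legendrian invariants have been sought in analogy with Khovanov homology, where Steenrod squares act nontrivially \cite{LS}. Tanaka and Traynor \cite{TT} constructed a spectrum refining generating family homology. Lipshitz, Ng and Sarkar have announced a refinement of the DGA defined by holomorphic disks. It is expected to agree with the sheaf-theoretic one \cite{Ca}, and we make no claim about that comparison. Courte and Shende \cite[Theorem 2]{CoS} compare rank one sheaves over $\Sph$ and over $\Z$ under bounds on the degrees of Reeb chords. For the full algebra, Casals and Simons \cite{CaS} show that the higher contact homology of rainbow closures vanishes, by relating it to a localization of a free algebra.

Theorem~\ref{thm:main} is special to the full algebra and to $\R^3$. Linearized contact homology of knots can have torsion \cite{LN}, and in higher dimensions every finite spectrum occurs, up to a shift, as a summand of some $\A(\Lambda)$; see Remark~\ref{rem:sharp}.

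\subsection{Outline of the article}
Section~\ref{sec:back} defines $\A(\Lambda)$ and states the results from sheaf theory that we use. Section~\ref{sec:diag} studies the diagrams of spectra that describe a sheaf near a single crossing or cusp. In Section~\ref{sec:mcs} these are assembled into Morse complex sequences of spectra. There we prove that rigid sheaves split, and we construct sequences defined by integer matrices. Section~\ref{sec:split} proves Theorem~\ref{thm:main} by writing the universal sheaf as a colimit of rigid ones. The consequences are drawn in Section~\ref{sec:gf}.

\subsection{Acknowledgments}
Several ideas below are borrowed. Decomposing a front into quiver representations extends Barannikov's normal form \cite{Ba}, as used for rulings in \cite{CP, He, STZ}. Lifting such normal forms from a field is in the spirit of the construction of generating families from rulings in \cite{FR}. Theorem~\ref{thm:rigid} has precedents in the uniqueness of the ruling of the unknot \cite{CP} and in Crawley-Boevey's work on rigid lattices \cite{CB}. Another precedent is that order complexes of two-dimensional posets are wedges of spheres \cite{PS, CLM}. Lemma~\ref{lem:pure} adapts the Mittag-Leffler argument of Raynaud and Gruson \cite{RG} and the use of Brown--Comenetz duality in \cite{ChS}.

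\section{Background}\label{sec:back}

We work in the $\infty$-category $\Sp$ of spectra. Mapping spectra are written $\hom$ and $\en$, and $[X,Y]=\pi_0\hom(X,Y)$. A spectrum is \emph{free} if it is a wedge, possibly empty or infinite, of spheres of arbitrary integer dimensions. We use two consequences of the Hurewicz theorem.
\begin{itemize}
\item[(H1)] A finite spectrum is free if and only if its homology is torsion free and its Hurewicz map is onto. This can be tested one prime at a time.
\item[(H2)] Let $Y$ be finite, or finite $p$-local. If $Y$ is free, or if $H_*(Y;\Fp)$ is concentrated in degree $0$, then $\pi_0Y\to H_0(Y;\Fp)$ is onto. A map of finite or finite $p$-local spectra that is an isomorphism on $H_*(-;\Fp)$ is a $p$-local equivalence.
\end{itemize}

\subsection{Sheaves on the front plane}
Let $\Sh$ be the category of sheaves of spectra on $\R^2$, and write covectors as $\xi\,dx+\tau\,dz$. We identify $\R^3$ with $\{\tau>0\}\subset S^*\R^2$ by $(x,y,z)\mapsto(x,z;dz-y\,dx)$. For a closed set $Z\subset S^*\R^2$, let $\Sh_Z$ consist of the sheaves whose microsupport at infinity, $\ms$, lies in $Z$. It is closed under limits and colimits.

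We use the conventions of \cite{KS}, so the constant sheaf on $\{z<u(x)\}$ has $\ms$ equal to the $1$-jet graph $j^1u$. See \cite{Ku} for microlocal sheaf theory with coefficients that include $\Sp$, and for both of the following theorems in that generality.

\begin{theorem}[\cite{GKS}]\label{thm:gks}
A compactly supported contact isotopy $\varphi_t$ of $S^*\R^2$ acts on $\Sh$ by equivalences. These preserve compactness of supports and satisfy $\ms(\varphi_tF)=\varphi_t(\ms F)$. If the Hamiltonian at each time $t$ vanishes on $\varphi_t(\ms F)$, then $\varphi_tF\simeq F$ for all $t$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Ku}}]\label{thm:kuo}
For any closed $Z\subset S^*\R^2$, the left adjoint of the inclusion $\Sh_Z\subset\Sh$ sends $F$ to a filtered colimit of sheaves $\varphi F$. Here each $\varphi$ is the end of a contact isotopy compactly supported in the complement of $Z$.
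\end{theorem}

\subsection{The Chekanov--Eliashberg spectrum}
Call a Legendrian $1$-manifold $\Xi\subset\R^3$ \emph{generic} if it is proper over the $x$-axis and its front has finitely many singular points, all of them transverse crossings or cusps, with distinct $x$-coordinates. The letter $\Lambda$ always denotes a compact generic link, and $\Sh^0_\Lambda\subset\Sh_\Lambda$ is the subcategory of compactly supported sheaves.

A \emph{segment} for $\Xi$ is a set $\lambda=\{x\}\times[a,b]$ whose endpoints miss the front and whose vertical line misses the singular points. A sheaf $F\in\Sh_\Xi$ has natural maps from higher to lower stalks along this line, and we put
\[
\nu_\lambda(F)=\fib\big(F_{(x,b)}\to F_{(x,a)}\big).
\]
For each component of $\Lambda$ choose a segment that meets the front exactly once, on that component. Let $\mu$ be the sum of the corresponding functors $\nu_\lambda$. This is the \emph{microstalk}. It is corepresented on $\Sh^0_\Lambda$ by an object $P$; see Section~\ref{sec:mcsdef}.

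\begin{definition}
The \emph{Chekanov--Eliashberg spectrum} of $\Lambda$ is the $E_1$-ring $\A(\Lambda)=\en(P)$. Its underlying spectrum is $\mu(P)$. We put $\LCH(\Lambda)=H_*(\A(\Lambda);\Z)$.
\end{definition}

The functor $\mu$ preserves colimits and detects the zero object. It therefore identifies $\Sh^0_\Lambda$ with the category of right $\A(\Lambda)$-modules.

By \cite[Section 6.4]{GPS}, $\A(\Lambda)\otimes\Z$ is the partially wrapped Floer algebra of the disks linking $\Lambda$. The surgery formula of \cite{EL, AE} identifies that algebra with the Chekanov--Eliashberg DGA with loop space coefficients, up to conventions for signs, gradings and the order of multiplication. This is the version of the DGA with an idempotent and a non-central invertible generator for each component. We use the identification only to interpret our results.

\subsection{Generating families}\label{sec:gfback}
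Let $f:\R\times\R^N\to\R$ be a generating family for $\Lambda$ that is tame in the sense of \cite{CoS}, for example linear at infinity. Put $f_x=f(x,\cdot)$. There is a sheaf $F_f\in\Sh^0_\Lambda$ whose stalk at $(x,z)$ is, up to an overall shift, the stable cohomotopy spectrum of $\{f_x\le z\}$ relative to a very low sublevel set. Its stalks are finite, and its microstalk on each component is a sphere.

Two generating families are \emph{equivalent} if they are related by fiberwise diffeomorphisms and the addition of nondegenerate quadratic forms. By \cite[Theorem 1]{CoS}, the homotopy fibers of $f\mapsto F_f$ are spaces of sections of fibrations over $\Lambda$ with fiber $G/O$. This fiber is simply connected. Hence for a knot, equivalence classes of tame generating families correspond bijectively to isomorphism classes of $F\in\Sh^0_\Lambda$ with $\mu(F)\simeq\Sph$.

\section{Diagrams of spectra near a crossing or cusp}\label{sec:diag}

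\subsection{Elementary diagrams}
In this section $Q$ is either a finite chain or a \emph{diamond poset}
\[
a_1\to\cdots\to a_r\to\{b,c\}\to d_1\to\cdots\to d_n \qquad (r,n\ge1),
\]
in which $b$ and $c$ are incomparable. Objects of $\cD_Q=\Fun(Q,\Sp)$ are called \emph{diagrams}. A diagram is \emph{finite} if its values are finite spectra. The finite diagrams are the compact objects. Mapping spectra between them are finite and commute with base change to $\Z$ or to a field.

Suppose a poset is obtained from $Q'$ by adding a terminal element. A diagram on it is a map $M\to V$ from a $Q'$-diagram to a constant one. Replacing this map by $V\to\operatorname{cofib}(M\to V)$ gives an equivalence with diagrams on $Q'$ with an initial element added; compare \cite{La}. The equivalence commutes with base change and with restriction to subposets of $Q'$.

Applying it $n$ times turns a diamond poset into a quiver of type $D$ in which $b$ and $c$ are leaves. Restriction to $Q\setminus\{b\}$ or $Q\setminus\{c\}$ becomes deletion of a leaf. So in all cases $\cD_Q$ is the category of representations in spectra of a Dynkin quiver of type $A$ or $D$.

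We recall the standard facts about such quivers \cite{Ri, CB}. For each positive root $\alpha$ there is a representation by integer matrices whose reduction $I^k_\alpha$ to any field $k$ is the indecomposable of dimension vector $\alpha$. Moreover:
\begin{itemize}
\item Every bounded complex of finite-dimensional representations is quasi-isomorphic to a sum of shifts of the $I^k_\alpha$, and $\operatorname{End}(I_\alpha^k)=k$.
\item The dimensions of $\Hom(I^k_\alpha,I^k_\beta)$ and $\Ext^1(I^k_\alpha,I^k_\beta)$ are independent of $k$, and at most one of them is nonzero.
\item The roots can be ordered so that
\begin{equation}\label{eq:order}
\Hom(I^k_\alpha,I^k_\beta)\ne0\ \Rightarrow\ \alpha\le\beta,\qquad
\Ext^1(I^k_\alpha,I^k_\beta)\neq0\ \Rightarrow\ \beta<\alpha.
\end{equation}
\end{itemize}
Let $I_\alpha\in\cD_Q$ be the representation by wedges of $0$-spheres given by the same integer matrices.

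\begin{definition}
A diagram $I$ is \emph{elementary} if it is finite and the unit $\Sph\to\en(I)$ is an equivalence. A diagram is \emph{free} if it is a sum of shifts of the $I_\alpha$. It is \emph{split} if it is equivalent to $\bigoplus_\alpha I_\alpha\otimes V_\alpha$ for some spectra $V_\alpha$.
\end{definition}

\begin{lemma}\label{lem:elem}\leavevmode
\begin{enumerate}
\item The elementary diagrams are the shifts of the $I_\alpha$. The mapping spectrum between two of them is a finite wedge of spheres, all of the same dimension.
\item A finite diagram $M$ is free if every $\hom(I_\alpha,M)$ is free. In particular, $M$ is free if for every $p$ it is $p$-locally equivalent to a finite free diagram.
\item The restriction of an elementary diagram to a chain $C\subset Q$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $\hom(I_\alpha,I_\beta)$ is the fiber of the usual map from a sum over vertices to a sum over arrows. This is a map between finite wedges of $0$-spheres, and its matrix has the same rank over all fields. By Smith normal form the fiber is a wedge of $\dim\Hom$ spheres of dimension $0$ and $\dim\Ext^1$ spheres of dimension $-1$. In particular $I_\alpha$ is elementary.

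We next prove (2). By hypothesis the graded dimensions of $H_*(\hom(I_\alpha,M);k)$ are independent of $k$. Order the shifted indecomposables first by shift and then by root. The matrix of dimensions of morphisms between them is then unitriangular and independent of $k$. So the multiplicities of the indecomposables in $M\otimes k$ are independent of $k$, and there is a finite free $N$ with $N\otimes k\simeq M\otimes k$ for all $k$. Since $\hom(N,M)$ is free, (H2) gives a $p$-local equivalence $N\to M$ for every $p$.

If $M\neq0$, let $I$ be a shift of some $I_\alpha$ that occurs in $N$. Composition is a pairing $[M,I]\times[I,M]\to\Z$ of finitely generated abelian groups. For each $p$ it takes a value prime to $p$. By Smith normal form it takes the value $1$, so $I$ is a summand of $M$. The complement satisfies the same hypothesis, and we conclude by induction on the size of $N$. The second sentence of (2) follows from (H1).

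Now let $I$ be elementary. Then $I\otimes\Fp$ is indecomposable, so it is equivalent to $I'\otimes\Fp$ for a shift $I'$ of some $I_\alpha$. The mod $p$ homology of $\hom(I',I)$ is $\Fp$ in degree $0$. Hence (H2) gives a $p$-local equivalence $I'\to I$. By (2) the diagram $I$ is free, and it has only one summand. This proves (1).

For (3), left Kan extension $\cD_C\to\cD_Q$ is fully faithful and preserves finiteness. It therefore takes an elementary $J$ to an elementary $J'$. Then $\hom(J,I|_C)=\hom(J',I)$ is free, and (2) applies.
\end{proof}

\subsection{Integral maps}
A \emph{based} diagram is a free diagram with a chosen decomposition into elementary summands. For elementary $I$ and $I'$, call a homogeneous element of $\pi_*\hom(I,I')$ \emph{integral} if it is zero or lies in the lowest nonzero homotopy group. A map of any degree between based diagrams is \emph{integral} if all its matrix entries are.

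Let $C\subset Q$ be a chain. If $Q$ is a diamond poset, assume that $C$ is $Q\setminus\{b\}$ or $Q\setminus\{c\}$. By Lemma~\ref{lem:elem}(3), the restriction of a based diagram to $C$ becomes based once we decompose the restriction of each summand.

\begin{lemma}\label{lem:int}\leavevmode
\begin{enumerate}
\item For based $X$ and $Y$, base change is a bijection from the integral maps $X\to Y$ of degree $j$ to $\pi_j\hom_\Z(X\otimes\Z,Y\otimes\Z)$.
\item Composites of integral maps are integral.
\item The restriction of an integral map to $C$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Elementary diagrams are compact, so maps are column-finite matrices. After shifting, it suffices to treat maps between the $I_\alpha$. Statement (1) is then immediate from Lemma~\ref{lem:elem}(1).

A nonzero integral map $I_\alpha\to I_\beta$ has degree $0$ or $-1$, and every map of negative degree between the $I_\alpha$ is integral. So (2) could fail only for nonzero integral maps $I_\alpha\to I_\beta\to I_\gamma$ of degree $0$ with $\Ext^1(I^k_\alpha,I^k_\gamma)\ne0$. By \eqref{eq:order} this would give $\alpha\le\beta\le\gamma<\alpha$.

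For (3) we use the quiver descriptions of $\cD_Q$ and $\cD_C$. The values of $I_\alpha|_C$ are wedges of $0$-spheres, so its summands are unshifted. Again only a nonzero integral map $I_\alpha\to I_\beta$ of degree $0$ needs attention. It suffices to show that $\Ext^1(I^k_\alpha|_C,I^k_\beta|_C)=0$ whenever $\Hom(I^k_\alpha,I^k_\beta)\neq0$.

If $Q$ is a diamond poset, we are restricting to a subquiver. Such a restriction is onto on $\Ext^1$, and $\Ext^1(I^k_\alpha,I^k_\beta)=0$. If $Q$ is a chain, the indecomposables are intervals. A nonzero map forces the interval $\beta$ to begin no later than $\alpha$. This remains true after restriction, provided both restrictions are nonzero. A nonzero $\Ext^1$ would require $\beta$ to begin strictly later.
\end{proof}

\subsection{Recognizing split diagrams}

\begin{lemma}\label{lem:retract}
A split diagram $\bigoplus I_\alpha\otimes V_\alpha$ determines the $V_\alpha$ up to equivalence. A retract of a split diagram is split.
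\end{lemma}

\begin{proof}
A map $\bigoplus I_\alpha\otimes V_\alpha\to\bigoplus I_\alpha\otimes W_\alpha$ has components $V_\alpha\to\hom(I_\alpha,I_\beta)\otimes W_\beta$. For $\alpha\neq\beta$ the composition map $\hom(I_\beta,I_\alpha)\otimes\hom(I_\alpha,I_\beta)\to\Sph$ is null. Indeed, by \eqref{eq:order} its source is a wedge of spheres of negative dimension. So taking the diagonal components $V_\alpha\to W_\alpha$ respects composition, which proves the first statement.

Next consider a composite of many off-diagonal components. It factors through a composition map out of a tensor product of spectra $\hom(I_{\alpha_i},I_{\alpha_{i+1}})$ with $\alpha_i\ne\alpha_{i+1}$. By \eqref{eq:order}, a long enough product is zero or has at least two factors of dimension $-1$. The target has no homotopy below degree $-1$, so the composition map is null. Thus the endomorphisms with zero diagonal form a nilpotent ideal.

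If $e$ is an idempotent with diagonal part $e_0$, it follows that $e_0e+(1-e_0)(1-e)$ is invertible. It conjugates $e$ to $e_0$, and the image of $e_0$ is split.
\end{proof}

Let $V^*$ be the Brown--Comenetz dual of a spectrum $V$, so that $\pi_jV^*=\Hom(\pi_{-j}V,\Q/\Z)$. Put $TV=V^{**}$, and apply $T$ to diagrams valuewise. Since $T$ is exact, it commutes with $I\otimes-$ and with $\hom(I,-)$ for finite $I$. Hence $T$ preserves split diagrams, and $[Y,M]\to[Y,TM]$ is injective for every finite diagram $Y$.

Call $M\in\cD_Q$ \emph{flat} if there is a map $N\to M$, with $N$ free, such that $W\otimes_QN\to W\otimes_QM$ is onto on homotopy groups for every $W\in\Fun(Q^{op},\Sp)$. Free diagrams are flat. Sums and filtered colimits of flat diagrams are flat, since we may take the sum of the corresponding diagrams $N$.

\begin{lemma}\label{lem:pure}\leavevmode
\begin{enumerate}
\item If $M$ is flat, then $TM$ is split.
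\item If the values of $M$ have countable homotopy groups and $M\to TM$ factors through a free diagram, then $M$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $[W,M^*]=\Hom(\pi_0(W\otimes_QM),\Q/\Z)$. So $[W,M^*]\to[W,N^*]$ is injective for every $W$. Monomorphisms in a triangulated category split, so $M^*$ is a retract of $N^*$. Then $TM$ is a retract of the split diagram $TN$, and Lemma~\ref{lem:retract} applies.

(2) Let $i:M\to X$ be the first map of the factorization. It is injective on $[Y,-]$ for all finite $Y$. Given $g:Y\to M$ with $Y$ finite, $ig$ factors through a finite subsum $X'\subset X$. The fiber of $Y\to X'$ maps trivially to $X$, hence trivially to $M$. So $g$ extends to $v:X'\to M$. If $w:M\to X'$ is $i$ followed by the projection, then $vwg=g$.

Enumerate the homotopy classes of the values of $M$. Each is a map to $M$ from a finite diagram. Applying the previous paragraph inductively, we obtain finite free diagrams $X_j$ with maps $v_j:X_j\to M$ and $w_j:M\to X_j$ such that $v_{j+1}w_{j+1}v_j=v_j$ and $v_j$ hits the $j$-th class. The colimit of the $X_j$ along the maps $w_{j+1}v_j$ maps to $M$ by an isomorphism on homotopy groups.

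For any diagram $U$, each map in the tower $\pi_*\hom(X_j,U)$ factors through $\pi_*\hom(M,U)$. So the tower is Mittag-Leffler, and $[M,U]\to\prod_j[X_j,U]$ is injective. Taking for $U$ the cofiber of $\bigoplus X_j\to M$, we see that $M$ is a retract of $\bigoplus X_j$. It is split by Lemma~\ref{lem:retract}.
\end{proof}

\section{Morse complex sequences of spectra}\label{sec:mcs}

\subsection{From a sheaf to an MCS}\label{sec:mcsdef}
Let $\Xi$ be generic. Choose $x_0<\cdots<x_l$ so that every singular point of the front lies in an open strip $x_{m-1}<x<x_m$, and each strip contains at most one. We always include among the $x_m$ the positions of any segments under discussion.

Let $C_m$ be the chain of intervals into which the front cuts the line $x=x_m$, with arrows pointing downward. We define a poset $Q_m$ containing $C_{m-1}$ and $C_m$ according to the tangle in the $m$-th strip.

\smallskip
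\noindent (a) {\bf No singular point:} $Q_m=C_{m-1}=C_m$.

\smallskip
\noindent (b) {\bf Cusp:} $Q_m$ is the longer of the two chains. The shorter one is obtained by deleting the interval inside the cusp and the interval just below it.

\smallskip
\noindent (c) {\bf Crossing:} $Q_m$ is the diamond poset of regions of the strip, with $b$ and $c$ to the left and right of the crossing. Then $C_{m-1}=Q_m\setminus\{c\}$ and $C_m=Q_m\setminus\{b\}$.

\smallskip
Let $\cK$ be the category of sequences of diagrams $F_m\in\cD_{Q_m}$ together with gluing equivalences $F_m|_{C_m}\simeq F_{m+1}|_{C_m}$. This is the category of functors to $\Sp$ from the finite simplicial set obtained by gluing the nerves of the $Q_m$. Its mapping spectra are therefore finite limits of mapping spectra between values. A sequence of maps that commute with the gluings up to homotopy extends to a map in $\cK$, though not uniquely.

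\begin{definition}
A \emph{Morse complex sequence of spectra} is an object of $\cK$ satisfying two conditions. At each crossing, the square on $a_r,b,c,d_1$ is cartesian. At each cusp, the composite map across the two cusp strands is an equivalence.
\end{definition}

When the fiber of the map across each strand is a sphere, the mod $2$ cellular chains on each $C_m$ form a triangular complex with one generator per strand, as in \cite{HR}.

\begin{proposition}[{\cite[Section 3]{STZ}}]\label{prop:stz}
Taking stalks identifies $\Sh_\Xi$ with the full subcategory of $\cK$ formed by the Morse complex sequences of spectra. On a strip without a cusp, $F$ is the pullback of $F_m$ along the map that sends a point to the region containing it or lying immediately above it.
\end{proposition}

The result is stated in \cite{STZ} for complexes of modules. Its content is a local computation of microsupport: each generization map from a point of the front to the region directly above it is an equivalence, and the square at each crossing is cartesian. That computation does not depend on the coefficients.

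For compact $\Lambda$, a sheaf lies in $\Sh^0_\Lambda$ exactly when it also vanishes on the one-element chain $C_0$. Each of the conditions so far has the form
\begin{equation}\label{eq:cond}
\hom(J,F_m)=0\quad\text{with $J$ elementary.}
\end{equation}
At a crossing, $J$ has value $\Sph$ at $a_r$ and $0$ elsewhere. At a cusp, $J$ is an interval diagram. For the support condition, $J$ is representable. Likewise $\nu_\lambda(F)=\hom(J,F|_{C_m})$ for an interval diagram $J$, or $J=0$ if $\lambda$ misses the front.

Thus $\Sh_\Xi$ and $\Sh^0_\Lambda$ are localizations of $\cK$ that kill finitely many compact objects. This has two consequences.

First, each $\nu_\lambda$ is corepresented on $\Sh^0_\Lambda$ by an object $P_\lambda$. By the small object argument, $P_\lambda$ is built from countably many representable functors. So its stalks have countable homotopy groups.

Second, the stalk functors on $\Sh_\Xi$ are corepresented by compact generators. So $F$ has finite stalks if and only if $\hom(Y,F)$ is finite for every compact $Y\in\Sh_\Xi$. Finiteness of stalks is therefore preserved by the equivalence $\Sh_\Xi\simeq\Sh_{\varphi(\Xi)}$ of Theorem~\ref{thm:gks} when both Legendrians are generic.

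\subsection{Rigid sheaves}

\begin{theorem}\label{thm:rigid}
Let $\Xi$ be generic, and let $F\in\Sh_\Xi$ have finite stalks and $\en(F)\simeq\Sph$. Then every $F_m$ is free. In particular, the stalks of $F$ and the spectra $\nu_\lambda(F)$ are finite wedges of spheres.
\end{theorem}

\begin{proof}
Fix a prime $p$. Choose finite free diagrams $N_m$ and equivalences $N_m\otimes\Fp\simeq F_m\otimes\Fp$. The gluings of $F$ give equivalences
\[
N_m|_{C_m}\otimes\Fp\simeq N_{m+1}|_{C_m}\otimes\Fp.
\]
By Lemma~\ref{lem:elem}, the spectrum $\hom(N_m|_{C_m},N_{m+1}|_{C_m})$ is free. So by (H2) these equivalences lift to $p$-local equivalences. We obtain an object $N\in\cK$ with pieces $(N_m)_{(p)}$ and with $N\otimes\Fp\simeq F\otimes\Fp$.

The finite $p$-local spectrum $\hom(F,N)$ has the same mod $p$ homology as $\en(F)$, namely $\Fp$ in degree $0$. By (H2) again, $F_{(p)}\simeq N$. Since $p$ was arbitrary, Lemma~\ref{lem:elem}(2) shows that each $F_m$ is free.
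\end{proof}

\subsection{Integral sequences}
An MCS of spectra $X$ is \emph{integral} if every $X_m$ is based and the gluing equivalences are integral. For elementary $J\in\cD_{C_m}$, we refer to integral maps $J\to X|_{C_m}$ as the \emph{integral classes} in $\pi_*\hom(J,X|_{C_m})$. In particular, $\pi_*\mu(X)$ has a subgroup of integral classes.

\begin{proposition}\label{prop:cover}
Let $E\in\Sh^0_\Lambda$, and suppose that every $E_m$ is split. Then there are an integral $X\in\Sh^0_\Lambda$ and a map $X\to E$ such that every element of $\pi_*\mu(E)$ is the image of an integral class.
\end{proposition}

\begin{proof}
Choose splittings $E_m=\bigoplus I_\alpha\otimes V_{m,\alpha}$. Let $\kappa$ be an infinite cardinal at least as large as every $\pi_*V_{m,\alpha}$. Let $G$ be the based wedge of $\kappa$ spheres in each dimension.

We first define a \emph{cover} of a spectrum $V$. If $V=0$, it is the map $0\to V$. Otherwise it is a map $(g,0):G\oplus G\to V$ such that every element of $\pi_*V$ is the image under $g$ of an integral class. Each $V_{m,\alpha}$ has a cover. After reindexing spheres, shifts and finite sums of covers are covers.

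A \emph{cover} of a split diagram $M$ is obtained by choosing a splitting $M=\bigoplus I_\alpha\otimes V_\alpha$ and a cover of each $V_\alpha$. It has the form
\[
(g,0):G_M\oplus G_M\to M,\qquad G_M=\bigoplus_{V_\alpha\neq0}I_\alpha\otimes G.
\]
By Lemma~\ref{lem:retract}, $G_M$ depends only on $M$. Covers have three properties.

(i) \emph{Every map from a based diagram to $M$ lifts along $g$ to an integral map.} It suffices to treat an elementary source $J$. By Lemma~\ref{lem:elem}(1), the group $\pi_*\hom(J,I_\alpha\otimes V_\alpha)$ is spanned by the classes $u\otimes v$ with $u:J\to I_\alpha$ integral and $v\in\pi_*V_\alpha$. Each $v$ lifts to an integral class.

(ii) \emph{Any two covers of $M$ differ by an integral equivalence over $M$.} Let them be $(g,0)$ and $(g',0)$. By (i), we have $g'=gh$ and $g=g'h'$ with $h$ and $h'$ integral. Triangular automorphisms of $G_M\oplus G_M$, followed by the exchange of the two summands, give
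\[
(g,0)\cong(g,g')\cong(0,g')\cong(g',0).
\]
The composite is integral by Lemma~\ref{lem:int}(2).

(iii) \emph{The restriction of a cover to a chain $C$ is a cover.} To see this, decompose each $I_\alpha|_C$ by Lemma~\ref{lem:elem}(3) and collect the summands that agree up to a shift.

Now choose a cover $X_m\to E_m$ for each $m$. By (iii) and (ii), the diagrams $X_m|_{C_m}$ and $X_{m+1}|_{C_m}$ are related by an integral equivalence over $E|_{C_m}$. This defines $X\in\cK$ and a map $X\to E$.

It remains to check the conditions \eqref{eq:cond} for $X$. Each $\hom(J,I_\alpha)$ is free. So $\hom(J,E_m)=0$ forces $\hom(J,I_\alpha)=0$ whenever $V_{m,\alpha}\ne0$, and hence $\hom(J,X_m)=0$. Thus $X\in\Sh^0_\Lambda$. The statement about $\mu$ follows from (iii) and (i).
\end{proof}

\section{Splitting the Chekanov--Eliashberg spectrum}\label{sec:split}

The universal sheaf $P$ usually has infinite stalks and many endomorphisms, so Theorem~\ref{thm:rigid} does not apply to it directly. We first approximate $P$ by wrapping. We then use Theorem~\ref{thm:rigid} to show that the approximations are flat on every tangle.

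\subsection{The universal sheaf as a colimit}
Fix a segment $\lambda=\{x_*\}\times[a,b]$ for $\Lambda$, and put
\[
D=\Sigma^{-1}\Sph_{\{x_*\}\times[a,b)}.
\]
Then $\ms D\subset\{\tau\ge0\}$. The set $\ell=\ms D\cap\R^3$ consists of the two lines parallel to the $y$-axis over the ends of $\lambda$. If $\lambda$ is a segment for a generic $\Xi$ and $F\in\Sh_\Xi$, then
\begin{equation}\label{eq:D}
\hom(D,F)\simeq\nu_\lambda(F),\qquad \hom(F,D)\simeq\Sigma^{-2}\hom(\nu_\lambda(F),\Sph).
\end{equation}
Indeed, near the line $x=x_*$ the sheaf $F$ is a product, so its $!$-restriction to the line is $\Sigma^{-1}$ of its ordinary restriction. On the line, sections over $(-\infty,b)$ and $(-\infty,a)$ are the stalks at $b$ and $a$. This gives the first formula. The second is Verdier duality on the line, since $\Gamma_c((a,b];F)\simeq\nu_\lambda(F)$.

\begin{lemma}\label{lem:wrap}
The object $P_\lambda$ is a filtered colimit in $\Sh$ of sheaves $\varphi D$, where each $\varphi$ is the end of a contact isotopy compactly supported in $\R^3\setminus\Lambda$.
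\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:kuo} to $D$ and $Z=\Lambda\cup\{\tau\le0\}$. We obtain a colimit $P'$ of the stated form, with $\hom(P',E)\simeq\hom(D,E)$ for all $E\in\Sh_Z$. By \eqref{eq:D} it suffices to show that $P'\in\Sh^0_\Lambda$. Each $\varphi D$ has microsupport in $\{\tau\ge0\}$, so
\[
\ms P'\subset\Lambda\cup\{\tau=0\}.
\]

For a spectrum $V$, the constant sheaf $E$ with stalk $V$ on $\{x\}\times(-\infty,z]$ lies in $\Sh_Z$. For every sheaf $F$ it satisfies
\[
\hom(F,E)\simeq\hom\big(\Gamma_c(\{x\}\times(-\infty,z);F),\Sigma^{-1}V\big).
\]
This vanishes for $F=D$, since half-open intervals have no compactly supported cohomology. Hence it vanishes for $F=P'$ and all $V$. On a horizontal half-plane below the front, $\ms P'\subset\{\tau=0\}$, so there $P'$ is constant along vertical half-lines. It follows that $P'$ vanishes on this half-plane.

Let $\chi$ be a compactly supported function on $S^*\R^2\setminus\Lambda$. The homogeneous Hamiltonian $\chi\tau$ vanishes on $\ms P'$ and is conserved by its own flow. By Theorem~\ref{thm:gks}, this flow preserves $\ms P'$. On $\{\tau=0\}$ it moves points vertically with speed $\chi$. For suitable $\chi$ it carries any given point of $\{\tau=0\}$ to a point over the half-plane where $P'$ vanishes. So $\ms P'\subset\Lambda$. Then $P'$ is locally constant on the unbounded region of the front, and therefore zero there.
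\end{proof}

\subsection{Flatness on each tangle}

\begin{lemma}\label{lem:flat}
Every diagram $(P_\lambda)_m$ is flat.
\end{lemma}

\begin{proof}
Write $Q=Q_m$. We construct a colimit-preserving functor $R:\Sh\to\cD_Q$ such that $R(F)\simeq F_m$ for $F\in\Sh^0_\Lambda$ and every $R(\varphi D)$ is flat. The lemma then follows from Lemma~\ref{lem:wrap}. If $Q$ is a chain, then $F_m$ is the restriction of $F$ to one vertical line. In that case we replace the $m$-th strip by a thin strip about this line that contains no singular point.

\smallskip
\noindent\emph{Step 1: the functor.} Choose a point $(x_q,z_q)$ in each region $q\in Q$ of the strip. For $q\ne b,c$ take these points on one vertical line, passing through the crossing if there is one. Put
\[
u_q(x)=z_q+K\varepsilon-K\sqrt{\varepsilon^2+(x-x_q)^2}.
\]
Choose $K$ large, then the points in $b$ and $c$ close to the crossing, and then $\varepsilon>0$ small. The following conditions then hold.
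\begin{enumerate}
\item[(i)] If $q\to q'$ and $q\neq q'$, then $u_q>u_{q'}$. The function $u_b-u_c$ has exactly one zero, and it is simple.
\item[(ii)] Moving away from its apex $(x_q,z_q)$, the graph of $u_q$ crosses the front only transversally and downward. It drops below the entire front before it leaves the strip.
\end{enumerate}
Let $B_q=\{z\le u_q(x)\}$ and define $R(F)(q)=\Gamma_c(B_q;F)$, with restriction maps as arrows. This functor preserves colimits.

Let $F\in\Sh^0_\Lambda$. By (ii), $F$ vanishes on the part of $B_q$ outside the strip, and every region $q'$ that meets $B_q$ inside the strip satisfies $q\to q'$. So Proposition~\ref{prop:stz} gives a map of diagrams $F_m\to R(F)$. Its composite with restriction to the apex is the identity of $F_m(q)$.

Restriction to the apex is an equivalence. Indeed, on each open vertical half-line below the graph of $u_q$, the sheaf $F$ is an iterated extension of constant sheaves on half-open intervals. By (ii), the same is true on each half of the graph with the apex removed. All of these have $\Gamma_c=0$. Hence $R(F)\simeq F_m$.

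\smallskip
\noindent\emph{Step 2: rigid test sheaves.} For $\delta>0$ put $U_q=\{z<u_q(x)+\delta\}$ and $R^\delta(F)(q)=\Gamma(U_q;F)$. The functor $R^\delta$ has a left adjoint $\Phi$, which sends the representable diagram at $q$ to $\Sph_{U_q}$. We have
\[
\hom(\Sph_{U_{q'}},\Sph_{U_q})=\fib\big(\Gamma(U_{q'};\Sph)\to\Gamma(U_{q'}\setminus U_q;\Sph)\big).
\]
By (i), the set $U_{q'}\setminus U_q$ is empty if $q\to q'$ and contractible otherwise. So $\Phi$ is fully faithful on representables, and hence on finite diagrams.

Let $\Xi^\delta$ be the union of the graphs $j^1(u_q+\delta)$. It is generic by (i). For elementary $I$, the sheaf $\Phi I$ lies in $\Sh_{\Xi^\delta}$, has finite stalks, and has $\en(\Phi I)\simeq\Sph$.

\smallskip
\noindent\emph{Step 3: flatness.} Fix $\varphi$. The graph $j^1(u_q+\delta)$ can meet the Legendrian $\varphi(\ell)$ only if $\delta$ is a critical value of $z-u_q(x)$ on $\varphi(\ell)$. By Sard's theorem, $\varphi^{-1}(\Xi^\delta)$ misses $\ell$ for almost every $\delta$.

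Fix such a $\delta$. Precomposing $\varphi$ with a small contact isotopy supported in $\R^3\setminus\ell$ does not change $\varphi D$. So we may assume that $\varphi^{-1}(\Xi^\delta)$ is generic and that $\lambda$ is a segment for it. Theorem~\ref{thm:rigid} now applies to $\varphi^{-1}\Phi I$. By \eqref{eq:D},
\[
\hom\big(I,R^\delta(\varphi D)\big)\simeq\hom(\varphi^{-1}\Phi I,D)\simeq\Sigma^{-2}\hom\big(\nu_\lambda(\varphi^{-1}\Phi I),\Sph\big)
\]
is a finite wedge of spheres for every elementary $I$. Representables are elementary, so $R^\delta(\varphi D)$ is finite. It is then free by Lemma~\ref{lem:elem}(2).

Finally, $\varphi D$ has compact support. So $R(\varphi D)$ is the colimit of the $R^\delta(\varphi D)$ along any sequence of such $\delta$ decreasing to $0$. Thus it is flat.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
For every Legendrian link $\Lambda\subset\R^3$, the spectrum $\A(\Lambda)$ is a wedge of spheres. The Hurewicz map has a section $s:\LCH(\Lambda)\to\pi_*\A(\Lambda)$ that is a homomorphism of graded rings, and $s$ induces a ring isomorphism
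\[
\LCH(\Lambda)\otimes\pi_*\Sph\;\cong\;\pi_*\A(\Lambda).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: $P$ is a retract of an integral sequence.} The object $P$ is a finite sum of objects $P_\lambda$, so each $P_m$ is flat by Lemma~\ref{lem:flat}. Apply $T$ valuewise. Since $T$ is exact, $TP$ again lies in $\Sh^0_\Lambda$. Its pieces are split by Lemma~\ref{lem:pure}(1).

Proposition~\ref{prop:cover} gives a map $X'\to TP$ with free pieces $X'_m$ that is onto on $\pi_0\mu=[P,-]$. So $P\to TP$ factors through $X'$. The stalks of $P$ have countable homotopy groups, and Lemma~\ref{lem:pure}(2) shows that every $P_m$ is split.

Now apply Proposition~\ref{prop:cover} to $P$ itself. We obtain an integral $X\in\Sh^0_\Lambda$, a map $r:X\to P$, and an \emph{integral} class
\[
i\in\pi_0\mu(X)=[P,X]\qquad\text{with } ri=1.
\]

\smallskip
\noindent\emph{Step 2: lifting endomorphisms from $\Z$.} Let $L\subset\pi_*\mu(X)$ be the graded group of integral classes. It is free abelian, it maps isomorphically to $H_*(\mu(X);\Z)$, and
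\[
\pi_*\mu(X)=L\otimes\pi_*\Sph.
\]
Let $g$ be a $\Z$-linear endomorphism of $X\otimes\Z$ of any degree. By Lemma~\ref{lem:int}(1), each component $g_m$ has a unique integral lift $\tilde g_m$.

These lifts commute with the gluings up to homotopy. Indeed, the two composites to be compared are integral by Lemma~\ref{lem:int}(2) and (3), and they agree over $\Z$. So the $\tilde g_m$ extend to an endomorphism $\tilde g$ of $X$. It preserves $L$, and it acts on $L\otimes\pi_*\Sph$ as $g\otimes1$.

\smallskip
\noindent\emph{Step 3: the additive splitting.} Let $e=ir$, let $\bar e$ be its base change to $\Z$, and let $\tilde e$ be a lift of $\bar e$ as in Step 2. The classes $\tilde ei$ and $i$ are integral and have the same Hurewicz image. So $\tilde ei=i$, and hence $\tilde ee=e$.

Regard $e$ and $\tilde e$ as $\pi_*\Sph$-linear operators on $L\otimes\pi_*\Sph$. Both are idempotent. Put $d=(1-e)\tilde e$. Then
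\[
d^2=(1-e)(\tilde e-e)\tilde e=d.
\]
The operator $d$ vanishes on homology, so its image lies in $L\otimes\pi_{>0}\Sph$. The image of $d=d^j$ therefore lies in $L\otimes\pi_{\ge j}\Sph$ for every $j$, and so $d=0$.

Thus $e\tilde e=\tilde e$ and $\tilde ee=e$, which means that the two operators have the same image. Composition with $i$ maps $\pi_*\A(\Lambda)=\pi_*\hom(P,P)$ isomorphically onto the image of $e$. It is therefore an isomorphism
\[
\pi_*\A(\Lambda)\;\xrightarrow{\ \cong\ }\;\bar e(L)\otimes\pi_*\Sph.
\]
Define
\[
H=\{\,u\in\pi_*\A(\Lambda)\;:\; iu\text{ is integral}\,\}.
\]
Then $H\cong\bar e(L)$ is free abelian, and $H\otimes\pi_*\Sph\to\pi_*\A(\Lambda)$ is bijective. A homogeneous basis of $H$ gives an equivalence from a wedge of spheres to $\A(\Lambda)$. In particular, the Hurewicz map restricts to a bijection $H\to\LCH(\Lambda)$.

\smallskip
\noindent\emph{Step 4: $H$ is a subring.} It contains $1$ because $i$ is integral. Let $u,v\in H$ be homogeneous, and let $g$ be the base change of $iur$ to $\Z$. The classes $\tilde gi$ and $iu$ are integral and have the same Hurewicz image, so they are equal. Therefore
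\[
i(uv)=\tilde g\,(iv).
\]
This class is integral, because $iv$ is integral and $\tilde g$ preserves $L$. Thus $uv\in H$.

We let $s$ be the inverse of the ring isomorphism $H\to\LCH(\Lambda)$. Since $\pi_*\Sph$ is central in the graded sense, the bijection $H\otimes\pi_*\Sph\to\pi_*\A(\Lambda)$ is a ring isomorphism.
\end{proof}

\section{Relating contact homology to generating families}\label{sec:gf}

\subsection{Invariants of the homotopy ring}

\begin{corollary}\label{cor:basic}
Let $\Lambda$ and $\Lambda'$ be Legendrian links in $\R^3$.
\begin{enumerate}
\item For every spectrum $E$ we have $E_*\A(\Lambda)\cong\LCH(\Lambda)\otimes\pi_*E$. All Steenrod operations of positive degree vanish on $H^*(\A(\Lambda);\Fp)$.
\item $\A(\Lambda)$ and $\A(\Lambda')$ are isomorphic as rings in the stable homotopy category if and only if $\LCH(\Lambda)\cong\LCH(\Lambda')$ as graded rings.
\item If $H_*(\A(\Lambda);k)=0$ for one field $k$, then $\Sh^0_\Lambda=0$.
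\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) holds for any wedge of spheres. For (2), Theorem~\ref{thm:main} extends an isomorphism of contact homology rings to an isomorphism of $\pi_*\Sph$-algebras. Both $\A(\Lambda)$ and $\A(\Lambda)\otimes\A(\Lambda)$ are free. So homotopy classes of maps out of them are the same as $\pi_*\Sph$-linear maps of homotopy groups, and the isomorphism is realized by a multiplicative equivalence. The converse is clear. In (3), the wedge $\A(\Lambda)$ must be empty, so its module category is zero.
\end{proof}

\begin{corollary}\label{cor:unknot}
Let $\Lambda$ be a knot whose contact homology over some field is one-dimensional. Then $\A(\Lambda)\simeq\Sph$. If $f$ is a linear at infinity generating family for $\Lambda$, then for generic $x$ and regular values $a<b$ of $f_x$ the quotient $\{f_x\le b\}/\{f_x\le a\}$ is stably a wedge of spheres.
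\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the ring $\LCH(\Lambda)$ is additively $\Z$. It is thus generated by its unit, and $\Sph\to\A(\Lambda)$ is an equivalence. Hence $\mu:\Sh^0_\Lambda\to\Sp$ is an equivalence. Since $\mu(F_f)$ is a sphere, $\en(F_f)\simeq\Sph$. Up to a shift, the quotient in question is Spanier--Whitehead dual to $\nu_\lambda(F_f)$ for $\lambda=\{x\}\times[a,b]$. Now apply Theorem~\ref{thm:rigid}.
\end{proof}

This applies to every generic front of the standard unknot. It also applies to the nontrivial pretzel knots that share its DGA; see \cite{EN}.

\subsection{Higher coherences}
Say that a graded ring $H$ has \emph{Hochschild dimension at most $n$} if it has a projective resolution of length at most $n$ as a graded $H\otimes_\Z H^{op}$-module. Free algebras, with generators in arbitrary degrees, have Hochschild dimension at most $1$.

Fix a section $s$ as in Theorem~\ref{thm:main}; we do not claim that it is unique. If $\Lambda$ is a knot, a generating family makes $\Sph$ into an $\A(\Lambda)$-module. Composing with $s$ gives a graded ring homomorphism $\LCH(\Lambda)\to\pi_*\Sph$. This refines the augmentation of the generating family, and it is the map meant in statement (2) below.

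\begin{theorem}\label{thm:coherent}
Suppose that $\LCH(\Lambda)$ has Hochschild dimension at most $2$.
\begin{enumerate}
\item If $\LCH(\Lambda')\cong\LCH(\Lambda)$ as graded rings, then $\A(\Lambda')\simeq\A(\Lambda)$ as $E_1$-rings.
\item If $\Lambda$ is a knot, then equivalence classes of tame generating families for $\Lambda$ map onto the set of graded ring homomorphisms $\LCH(\Lambda)\to\pi_*\Sph$. In Hochschild dimension at most $1$ this map is a bijection.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\A=\A(\Lambda)$ and $H=\LCH(\Lambda)$, and let $B$ be any $E_1$-ring. By Theorem~\ref{thm:main}, graded ring maps $H\to\pi_*B$ are the same as $\pi_*\Sph$-algebra maps $\pi_*\A\to\pi_*B$. We claim that each of them is induced by an $E_1$-map, and that this $E_1$-map is unique up to homotopy in Hochschild dimension at most $1$.

We use the standard obstruction theory \cite{Bo, JN}. Resolve $\A$ by the bar construction for the free $E_1$-ring monad. Since $\A$ is a wedge of spheres, so is every term of the resolution. On homotopy groups it is the cotriple resolution of $\pi_*\A$ by tensor algebras over $\pi_*\Sph$.

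Mapping the resolution into $B$ gives a cosimplicial space whose totalization is the space of $E_1$-maps $\A\to B$. An algebra map $\pi_*\A\to\pi_*B$ is an element of its $\pi^0\pi_0$. The obstructions to realizing it lie in $\pi^{n+1}\pi_n$, and the obstructions to uniqueness lie in $\pi^n\pi_n$, for $n\ge1$. For $j\ge1$, the group $\pi^j\pi_n$ is the $j$-th derived functor of derivations into $\pi_{*+n}B$. Since $\pi_*\A=H\otimes\pi_*\Sph$ with $H$ free abelian, this gives
\[
\pi^j\pi_n\cong HH^{j+1}(\pi_*\A/\pi_*\Sph;\pi_{*+n}B)\cong\Ext^{j+1}_{H\otimes H^{op}}(H,\pi_{*+n}B).
\]
So the obstructions to existence lie in $\Ext^{\geq3}$ and those to uniqueness lie in $\Ext^{\ge2}$. This proves the claim.

For (1), take $B=\A(\Lambda')$ and the map $H\cong\LCH(\Lambda')\to\pi_*B$ given by a section for $\Lambda'$. The resulting $E_1$-map is an isomorphism on homotopy groups, by Theorem~\ref{thm:main} for both links.

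For (2), take $B=\Sph$. An $E_1$-map $\A\to\Sph$ is the same as an $\A$-module structure on $\Sph$. By Section~\ref{sec:gfback}, isomorphism classes of such modules correspond to equivalence classes of tame generating families. The existence part of the claim gives surjectivity, and the uniqueness part gives injectivity.
\end{proof}

\begin{remark}\label{rem:sharp}
(i) Rigidity cannot be dropped from Theorem~\ref{thm:rigid}, even when all microstalks are spheres. Let $V$ be a finite spectrum, and take the sheaf with stalk $V$ inside the standard front of the unknot. Spreading the cells of $V$ over nearby vertical translates of the front gives a sheaf whose microstalks are spheres and which still has $V$ as a stalk. So modules over $\A(\Lambda)$ can involve arbitrary attaching maps, although $\A(\Lambda)$ itself has none.

(ii) Theorem~\ref{thm:main} fails in higher dimensions. Let $N=\{h\ge0\}\subset\R^n$ be a compact connected smooth domain, and let $\Lambda\subset\R^{2n+1}$ have front $z=\pm h^{3/2}$. Compactly supported sheaves with microsupport in $\Lambda$ are local systems on $N$. So $\A(\Lambda)\simeq\Sigma^\infty_+\Omega N$. If $N$ is a thickening of the suspension of a finite complex $Y$, then $\Sigma^\infty Y$ is a summand of this spectrum.
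\end{remark}

\end{document}
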